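\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\DeclareMathOperator{\osc}{osc}
\newcommand{\bx}{\bm{x}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bw}{\bm{w}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\im}{\mathrm{i}}

\begin{document}
\title{Distance to the Root for Noisy Duplications\\ at the Critical Noise Level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tandem duplications, which place a copy of a substring next to the original, are a common mutation in DNA, and the copy is often inexact. Let $f_\beta(n)$ be the worst-case number of duplications needed to generate a binary sequence of length $n$ from a square-free root when each copy may be wrong in a fraction $\beta$ of its positions. Alon, Bruck, Farnoud, and Jain showed that $f_\beta(n)$ is linear in $n$ for $\beta<1/2$ and logarithmic for $\beta>1/2$, leaving the case $\beta=1/2$ open. In this paper, we prove that $f_{1/2}(n)=O(\log^8 n)$. Hence the distance is linear exactly when $\beta<1/2$, and it is polylogarithmic at the critical noise level. The bound follows from a result on unavoidable repeats: every binary sequence of length $n$ contains two adjacent substrings of length $\Omega(n/\log^7 n)$ that agree in more than half of their positions. The proof expresses the weights of windows in the discrete derivatives of a sequence through its cumulative sum. We do not determine the exponent of the logarithm in $f_{1/2}(n)$, which lies between $1$ and $8$.
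\end{abstract}

\section{Introduction}
Tandem duplication is one of the mechanisms by which DNA changes over time. It matters both in the study of genomes and in the storage of data in living organisms, where it acts as a source of errors~\cite{jain}. Since copying is imperfect, a realistic model must allow the inserted block to differ from the original. For example, in $01101\to0110\underline{100}1$, the underlined block is a copy of $110$ with one substitution. A basic question about this model is how many duplications are needed to produce a given sequence.

This question was studied by Alon, Bruck, Farnoud, and Jain~\cite{alon}. Every binary sequence can be generated by duplications from one of the six square-free sequences $0,1,01,10,010,101$, called \emph{roots}. Let $f_\beta(n)$ be the largest number of duplications needed for a sequence of length $n$ when each copy may differ from its original in at most a fraction $\beta$ of the positions. It is shown in~\cite{alon} that $f_0(n)\le 2n/5+15$, that $f_\beta(n)=\Omega(n)$ for fixed $\beta<1/2$, and that for fixed $\beta>1/2$ and large $n$,
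\begin{equation}\label{eq:alon}
 f_\beta(n)\le c\ln n\quad\text{for any constant } c>\left\lceil\frac{2\beta+1}{2\beta-1}\right\rceil^2 .
\end{equation}
The constant in~\eqref{eq:alon} diverges as $\beta$ decreases to $1/2$, and the behavior at $\beta=1/2$ was left open. At this value, the results of~\cite{alon} give only $\log_2(n/3)\le f_{1/2}(n)\le 2n/5+15$, and we are not aware of any sublinear upper bound in the literature. A variant in which the copy may be inserted far from the original was considered in~\cite{poly}.

The problem is closely tied to the avoidance of approximate squares~\cite{beck,krieger,camungol}. Beck~\cite{beck} proved that for every $\epsilon>0$ there is an infinite binary sequence in which any two adjacent substrings of the same, sufficiently large, length $\ell$ differ in at least $(1/2-\epsilon)\ell$ positions. Averaging arguments of Plotkin type, in turn, produce long adjacent substrings that differ in at most $(1/2+\epsilon)\ell$ positions. The difficulty at the critical level is that no such slack is available.

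We will show that every binary sequence of length $n$ contains adjacent substrings of length $\ell=\Omega(n/\log^7n)$ at Hamming distance less than $\ell/2$. Removing such copies one at a time gives
\begin{equation}\label{eq:main}
 \log_2(n/3)\le f_{1/2}(n)\le O(\log^8 n).
\end{equation}
Thus $f_\beta(n)$ is linear if and only if $\beta<1/2$, and $f_{1/2}(n)=(\log n)^{\Theta(1)}$. Our result stops short of deciding whether $f_{1/2}(n)=\Theta(\log n)$.

Our argument bears some resemblance to the approach that Tang and Farnoud~\cite{tang} used to correct a noisy duplication. They read the duplication off the discrete derivative of~\cite{jain}, where it appears as a window of small weight, and then pass to a cumulative sum, in which the resulting patterns are simpler. Discrete derivatives and a cumulative sum appear here too, but for all duplication lengths at once and with sums over the integers rather than modulo the alphabet size. A suitable combination of the window weights then factors into two quantities, each of which compares the cumulative sum with one of its one-sided averages. Writing correlations as coefficients of a product is classical~\cite{fischer}. We also use two standard devices from analysis, namely minimization with a barrier function and dyadic decomposition.

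Section~\ref{sec:pre} introduces the notation and the transforms. Section~\ref{sec:irr} derives the constraints satisfied by a sequence with no long noisy repeat. Section~\ref{sec:dist} shows that these constraints are contradictory and bounds the distance to the root. The proofs are in the appendices.

\section{Notation and Preliminaries}\label{sec:pre}
Let $\Sigma_2=\{0,1\}$, and let bold symbols denote strings over $\Sigma_2$. Intervals $[a,b]$ consist of integers and have length $b-a$. We write $A\lesssim B$, or $B\gtrsim A$, if $A\le cB$ for an absolute constant $c>0$; here $A$ may be negative. The length $n$ is always sufficiently large, and we set
\[
 \lambda=\log_2 n,\qquad \sigma_0=\left\lfloor\frac{n}{20\lambda}\right\rfloor,\qquad \cI=[n/4,3n/4].
\]

A \emph{$\beta$-noisy duplication} maps $\bu\bv\bw$ to $\bu\bv\bv'\bw$, where $|\bv'|=|\bv|$ and the Hamming distance between $\bv$ and $\bv'$ is at most $\beta|\bv|$. The least number of such duplications that generate $\bx$ from a root is $f_\beta(\bx)$, and $f_\beta(n)$ is its maximum over $\bx\in\Sigma_2^n$. We call $\bv\bv'$ a \emph{majority repeat} of length $\ell$ if $|\bv|=|\bv'|=\ell$ and their distance is less than $\ell/2$. A string is \emph{$L$-irreducible} if it contains no majority repeat of length $L$ or more.

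The \emph{$\ell$-discrete derivative}~\cite{jain} of $\bx\in\Sigma_2^n$ is $x_{\ell+1}\cdots x_n-x_1\cdots x_{n-\ell}$, computed entry-wise modulo $2$. Put $s_k=(-1)^{x_k}$ for $k\in[1,n]$ and $s_k=0$ for all other integers $k$, and define
\[
 \Gamma_m(\ell)=\sum_{k=m-\ell+1}^{m}s_ks_{k+\ell}.
\]
For $\ell\le\min(m,n-m)$, this is $\ell$ minus twice the weight of the window $[m-\ell+1,m]$ of the $\ell$-discrete derivative. That weight is the distance between the two blocks of length $\ell$ that meet after position $m$. Hence, if $\bx$ is $L$-irreducible, then
\begin{equation}\label{eq:neg}
 \Gamma_m(\ell)\le0\qquad\text{for } m\in\cI,\ L\le\ell\le n/4 .
\end{equation}

\begin{example}
The $3$-discrete derivative of $\bx=01101001$ is $00100$. Its window $[2,4]$ has weight $1$, so $\Gamma_4(3)=1$. The corresponding majority repeat is $110\,100$, and deleting its second block leaves $01101$.
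\end{example}

For a real frequency $\xi$ and an integer $t\ge1$, the \emph{cumulative sum} and its \emph{local deviation} are
\[
 F^\xi(m)=\sum_{k\le m}s_k\e^{\im\xi k},\qquad
 \theta^\xi_t(m)=\frac1t\sum_{|j|\le t}\bigl|F^\xi(m+j)-F^\xi(m)\bigr| .
\]
The superscript is omitted when $\xi=0$, and $\osc_I F=\max_IF-\min_IF$. Inside $[1,n]$, consecutive values of $F^\xi$ are at distance $1$, so
\begin{equation}\label{eq:floor}
 \theta^\xi_t(m)\ge1\qquad\text{for } m\in\cI,\ t\le\sigma_0 .
\end{equation}

For a real \emph{scale} $\sigma\ge2$, put $r=1-1/\sigma$ and define the \emph{left} and \emph{right sums}
\[
 P^\xi_\sigma(m)=\sum_{a\ge0}r^as_{m-a}\e^{\im\xi(m-a)},\qquad
 Q^\xi_\sigma(m)=\sum_{a\ge0}r^as_{m+1+a}\e^{\im\xi(m+1+a)} .
\]
Grouping the terms of their product by the distance between the two positions gives
\begin{equation}\label{eq:prod}
 \overline{P^\xi_\sigma(m)}\,Q^\xi_\sigma(m)=\sum_{\ell\ge1}r^{\ell-1}\e^{\im\xi\ell}\,\Gamma_m(\ell).
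\end{equation}
For $\xi=0$, we denote this real number by $G_\sigma(m)$.

Write $P=P^\xi_\sigma$ and $Q=Q^\xi_\sigma$. Summing the identities $s_k\e^{\im\xi k}=P(k)-rP(k-1)=Q(k-1)-rQ(k)$ shows that for $m<m'$,
\[
 F^\xi(m')-F^\xi(m)=P(m')-P(m)+\frac1\sigma\sum_{k=m}^{m'-1}P(k)
 =Q(m)-Q(m')+\frac1\sigma\sum_{k=m+1}^{m'}Q(k).
\]
Let $U$ be either $P$ or $Q$, let $I\ni m$ be an interval all of whose points are within $\sigma/10$ of $m$, and put $\mu=\max_{k\in I}|F^\xi(k)-F^\xi(m)|$. The last display implies
\begin{align}
 \mu&\le3\max_{k\in I}|U(k)|,\label{eq:FbyU}\\
 \max_{k\in I}|U(k)-U(m)|&\le2\mu+|U(m)|/9.\label{eq:UbyF}
\end{align}
For~\eqref{eq:UbyF}, note that its left side $D$ satisfies $D\le\mu+(|U(m)|+D)/10$.

\section{Sequences without long noisy repeats}\label{sec:irr}
In this section, we study what $L$-irreducibility implies for the left and right sums. By~\eqref{eq:neg}, the long lags contribute to $G_\sigma(m)$ with one sign. The short lags are unconstrained, but they depend only on the cumulative sum near $m$. The first lemma makes this precise.

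\begin{lemma}\label{lem:prod}
Let $\bx\in\Sigma_2^n$ be $L$-irreducible, let $m\in\cI$, and let $2L\le t\le\sigma\le\sigma'\le\sigma_0$. Then, for every $\xi$,
\begin{align}
 G_\sigma(m)&\lesssim\theta_t(m)^2,\label{eq:a}\\
 G_{\sigma'}(m)-G_\sigma(m)&\lesssim\frac t\sigma\,\theta_t(m)^2,\label{eq:b}\\
 |P^\xi_\sigma(m)Q^\xi_\sigma(m)|&\lesssim\theta^\xi_t(m)^2+\theta_t(m)^2+|G_\sigma(m)|.\label{eq:c}
\end{align}
\end{lemma}

The lemma is proved in Appendix~\ref{app:prod}. It bounds products, and we will need bounds on the individual factors. If one factor is large and the product is small, then the other factor is very small. By~\eqref{eq:FbyU}, the cumulative sum is then almost constant, which is impossible. The next lemma quantifies this argument.

\begin{lemma}\label{lem:factor}
Let $m\in\cI$, let $\tau\ge16\lambda L$ be a multiple of $4$ with $10\tau\le\sigma$, and let $B\ge1$ and $c_0\ge1$. Let $(U,V)$ be $(P^\xi_\sigma,Q^\xi_\sigma)$ or $(Q^\xi_\sigma,P^\xi_\sigma)$. Suppose that
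\[
 |U(k)V(k)|\le c_0\bigl(\theta^\xi_t(k)^2+B^2\bigr)
\]
whenever $t\in\{2L,\tau/2\}$, $|k-m|\le\tau/2$, and $|U(k)-U(m)|\le|U(m)|/2$. Then
\[
 |U(m)|\le c_1\Bigl(\theta^\xi_\tau(m)+B+\frac{B^2}{\omega}\Bigr),\qquad
 \omega=\max_{|j|\le\tau/4}\bigl|F^\xi(m+j)-F^\xi(m)\bigr|,
\]
where $c_1$ depends only on $c_0$.
\end{lemma}

The proof is given in Appendix~\ref{app:factor}. The sums $P_{\sigma_0}$ and $Q_{\sigma_0}$ involve long stretches of the sequence. The following theorem shows that for an irreducible sequence they nevertheless change sign frequently, and are therefore controlled by short stretches.

\begin{theorem}\label{thm:sign}
There is an absolute constant $c_*\ge1$ with the following property. Let $\bx\in\Sigma_2^n$ be $L$-irreducible, let $\tau=16\lceil\lambda\rceil L$, and let $I\subseteq\cI$ be an interval of length $u$, where $c_*\lambda\tau\le u\le\sigma_0/10$. Then each of $P_{\sigma_0}$ and $Q_{\sigma_0}$ takes both a nonnegative and a nonpositive value on $I$. Furthermore,
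\begin{equation}\label{eq:local}
 |P_{\sigma_0}(k)|,\ |Q_{\sigma_0}(k)|\le3\osc_IF\qquad\text{for all }k\in I .
\end{equation}
\end{theorem}

The theorem is proved in Appendix~\ref{app:sign}, and the idea is as follows. Suppose that $P_{\sigma_0}>0$ on $I$. We find a point $m$ at which $F$ lies below both of its one-sided averages at a smaller scale $\sigma$. Then $P_\sigma(m)<0<Q_\sigma(m)$, so $G_\sigma(m)$ is negative. At some scale between $\sigma$ and $\sigma_0$, the left sum vanishes, and so does the product. This contradicts~\eqref{eq:b}, which says that the product essentially decreases as the scale grows.

\section{Distance to the root}\label{sec:dist}
Theorem~\ref{thm:sign} controls the left and right sums at frequency zero. Through~\eqref{eq:c} and Lemma~\ref{lem:factor}, it also controls them at other frequencies. Parseval's identity then shows that, in a suitable frequency band, a window of length about $\sigma_0$ carries little more energy than one short block inside it. This cannot hold for many blocks of the same window, which leads to our main structural result.

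\begin{theorem}\label{thm:repeat}
There is an absolute constant $\delta>0$ such that, for all sufficiently large $n$, every $\bx\in\Sigma_2^n$ contains a majority repeat of length at least $\delta n/\log_2^7n$.
\end{theorem}

The proof is given in Appendix~\ref{app:repeat}. In particular, the constant $\epsilon$ in Beck's theorem cannot be taken to be zero. Applying Theorem~\ref{thm:repeat} repeatedly yields~\eqref{eq:main}.

\begin{theorem}\label{thm:dist}
Every $\bx\in\Sigma_2^n$ can be generated from its root by $O(\log^8n)$ duplications, in each of which the copy differs from the original in fewer than half of the positions. Consequently, $\log_2(n/3)\le f_{1/2}(n)\le O(\log^8n)$.
\end{theorem}

The theorem is proved in Appendix~\ref{app:dist}. The upper bound holds uniformly for all $\beta\ge1/2$, in contrast to~\eqref{eq:alon}.

The noise level in Theorem~\ref{thm:dist} can hardly be lowered, as the counting method of~\cite{alon} shows. Let $\beta=1/2-\epsilon$. A duplication is specified by its position, its length $\ell$, and one of at most $2^{(1-2\epsilon^2)\ell}$ error patterns, and the lengths sum to less than $n$. So at most $6n^{3t}2^{(1-2\epsilon^2)n}$ sequences of length $n$ are generated within $t$ steps, and
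\[
 f_{1/2-\epsilon}(n)\ge\frac{2\epsilon^2n-3}{3\log_2n}.
\]
The distance is therefore already a power of $n$ when $\epsilon=n^{-1/2+\gamma}$, for any fixed $\gamma\in(0,1/2)$.

\section{Conclusion}
We studied the number of noisy duplications needed to generate a binary sequence when up to half of each copy may be wrong. We expressed the window weights of the discrete derivatives through one-sided averages of the cumulative sum, and showed that these averages change sign frequently in a sequence with no long majority repeat. A comparison of energies then showed that majority repeats of length $\Omega(n/\log^7n)$ are unavoidable. As a result, the distance to the root at the critical noise level is polylogarithmic.

Two questions remain. First, if majority repeats of length $\Omega(n)$ are unavoidable, then $f_{1/2}(n)=\Theta(\log n)$. Our proof loses logarithmic factors because the local size of the cumulative sum can range from $1$ to $n$, and because one dyadic scale must be selected among about $\log n$. Second, for an alphabet of size $q>2$, it is natural to ask for long repeats with a fraction $1-1/q$ of mismatches. The left and right sums are then vectors, so the sign argument in Theorem~\ref{thm:sign} does not apply directly.

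\appendices
\section{Proof of Lemma~\ref{lem:prod}}\label{app:prod}
\begin{IEEEproof}
Fix a smooth function $\chi$ with values in $[0,1]$ that equals $1$ up to $1/2$ and $0$ from $1$ on. Split the series~\eqref{eq:prod} into three parts. The \emph{head} has the extra weight $\chi(\ell/t)$. The \emph{middle} has the extra weight $1-\chi(\ell/t)$ and is restricted to $\ell\le n/4$. The \emph{tail} consists of the terms with $\ell>n/4$.

The tail has at most $n$ nonzero terms, so its modulus is at most $n^2\e^{-(n/4-1)/\sigma_0}\le1/n$. The middle involves only lags $\ell>t/2\ge L$, for which $\Gamma_m(\ell)\le0$ by~\eqref{eq:neg}.

To bound the head, let $w$ be a function that vanishes for $\ell\ge t$, and put $\Delta^2w(\ell)=w(\ell)-2w(\ell+1)+w(\ell+2)$. Summation by parts on each side of $m$ gives
\[
 \sum_{\ell\ge1}w(\ell)\e^{\im\xi\ell}\Gamma_m(\ell)
 =\sum_{a,a'\ge1}\overline{\bigl(F^\xi(m)-F^\xi(m-a)\bigr)}\,\bigl(F^\xi(m+a')-F^\xi(m)\bigr)\,\Delta^2w(a+a'-1).
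\]
Only terms with $a,a'\le t$ are nonzero, so
\begin{equation}\label{eq:head}
 \Bigl|\sum_{\ell\ge1}w(\ell)\e^{\im\xi\ell}\Gamma_m(\ell)\Bigr|\le t^2\,\theta^\xi_t(m)^2\max_{\ell\ge1}|\Delta^2w(\ell)| .
\end{equation}
For $w(\ell)=\chi(\ell/t)r^{\ell-1}$, we have $|\Delta^2w|\lesssim1/t^2$ because $t\le\sigma$. Thus the head has modulus $\lesssim\theta^\xi_t(m)^2$.

At $\xi=0$ the middle is nonpositive, and the tail is absorbed by~\eqref{eq:floor}. This proves~\eqref{eq:a}.

At any frequency, the modulus of the middle is at most its modulus at $\xi=0$. The latter is at most $|G_\sigma(m)|$ plus the moduli of the head and the tail at $\xi=0$. This proves~\eqref{eq:c}.

For~\eqref{eq:b}, let $r'=1-1/\sigma'$ and $g(\ell)=(r')^{\ell-1}-r^{\ell-1}\ge0$. The difference of the two middles is nonpositive. The two tails contribute at most $2/n\le2t/\sigma$. For real $1\le\ell\le t$, we have $g\lesssim t/\sigma$, $|g'|\lesssim1/\sigma$, and $|g''|\lesssim1/\sigma^2$. Hence $w(\ell)=\chi(\ell/t)g(\ell)$ satisfies $|\Delta^2w|\lesssim1/(t\sigma)$. By~\eqref{eq:head}, the difference of the heads is $\lesssim(t/\sigma)\theta_t(m)^2$, and~\eqref{eq:b} follows.
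\end{IEEEproof}

\section{Proof of Lemma~\ref{lem:factor}}\label{app:factor}
\begin{IEEEproof}
Let $H=|U(m)|$ and $c=300c_0$, and write
\[
 \varphi_j=F^\xi(m+j)-F^\xi(m),\qquad \mu(R)=\max_{|j|\le R}|\varphi_j| .
\]
We first prove the following claim. Let $t\in\{2L,\tau/2\}$, $0\le R\le\tau/2$, and $B\le\Theta\le H/c$. If
\[
 \frac1t\sum_{|i|\le t}|\varphi_{j+i}|\le\Theta\qquad\text{for all }|j|\le R,
\]
then $\mu(R)\le c\Theta^2/H$.

We use induction on $R$, the case $R=0$ being trivial. The induction hypothesis gives $\mu(R-1)\le c\Theta^2/H\le\Theta$, so $\mu(R)\le\Theta+1\le2\Theta$. Let $|j|\le R$. By~\eqref{eq:UbyF},
\[
 |U(m+j)-U(m)|\le4\Theta+H/9\le H/2 .
\]
Moreover, $\theta^\xi_t(m+j)\le\Theta+3|\varphi_j|\le7\Theta$. The hypothesis of the lemma therefore gives $|V(m+j)|\le100c_0\Theta^2/H$. Applying~\eqref{eq:FbyU} to $V$ proves the claim.

We may assume that $H>100c\,(\theta^\xi_\tau(m)+B)$, since otherwise there is nothing to prove. The claim with $t=R=\tau/2$ and $\Theta=2\theta^\xi_\tau(m)+B$ gives
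\[
 \mu(\tau/2)\le\Theta\le H/(50c).
\]
Next, let $0\le R\le\tau/2-2L$, and apply the claim with $t=2L$ and $\Theta=3\mu(R+2L)+B$, which is at most $H/c$. We obtain
\[
 \mu(R)\le\frac{18c\,\mu(R+2L)^2+2cB^2}{H}\le\frac{\mu(R+2L)}2+\frac{2cB^2}{H}.
\]
Since $\tau\ge16\lambda L$, this inequality can be applied $\lceil\lambda\rceil+1$ times between the radii $\tau/2$ and $\tau/4$. As $\mu(\tau/2)\le n$, it follows that
\[
 \omega=\mu(\tau/4)\le\frac12+\frac{4cB^2}{H}.
\]
Finally, $\omega\ge|\varphi_1|=1$, so $H\le8cB^2/\omega$. The lemma holds with $c_1=100c$.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:sign}}\label{app:sign}
\begin{IEEEproof}
The bound~\eqref{eq:local} follows from the first assertion. Indeed, let $U$ be $P_{\sigma_0}$ or $Q_{\sigma_0}$, and for $k\in I$ choose $k'\in I$ with $U(k)U(k')\le0$. Then~\eqref{eq:UbyF} gives $|U(k)|\le|U(k')-U(k)|\le2\osc_IF+|U(k)|/9$.

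Complementing $\bx$ negates the left and right sums, and reversing $\bx$ exchanges them. Both operations preserve $L$-irreducibility. It therefore suffices to derive a contradiction from the assumption
\begin{equation}\label{eq:pos}
 P_{\sigma_0}(k)>0\qquad\text{for all }k\in I .
\end{equation}
Let $K\ge10$ be a large absolute constant, to be fixed at the end, and set $\rho=K^2\tau$ and $c_*=4K^2$. No implied constant below depends on $K$. We abbreviate $\theta_\tau$ to $\theta$.

\emph{A) Consequences of~\eqref{eq:pos}:} Let $k\in I$ and $2L\le t\le\sigma\le\sigma_0$. We claim that
\begin{equation}\label{eq:claim1}
 P_\sigma(k)\le0\ \text{ or }\ Q_\sigma(k)\ge0\quad\Longrightarrow\quad -G_\sigma(k)\lesssim\frac t\sigma\,\theta_t(k)^2 .
\end{equation}
If $P_\sigma(k)\le0$, then by~\eqref{eq:pos} and continuity in the scale, $P_{\sigma'}(k)=0$ for some real $\sigma'$ with $\sigma\le\sigma'\le\sigma_0$. Thus $G_{\sigma'}(k)=0$, and~\eqref{eq:b} gives the bound. In the remaining case, $P_\sigma(k)>0$ and $Q_\sigma(k)\ge0$, so $G_\sigma(k)\ge0$.

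Now let $[m-\tau,m+\tau]\subseteq I$ and $10\tau\le\sigma\le\sigma_0$. We claim that
\begin{equation}\label{eq:claim2}
 -P_\sigma(m)\lesssim\theta(m)\qquad\text{and}\qquad Q_\sigma(m)\lesssim\theta(m).
\end{equation}
Suppose that $P_\sigma(m)<0$. Every $k$ with $|k-m|\le\tau/2$ and $|P_\sigma(k)-P_\sigma(m)|\le|P_\sigma(m)|/2$ has $P_\sigma(k)<0$. For such $k$ and $t\in\{2L,\tau/2\}$, \eqref{eq:a} and~\eqref{eq:claim1} give $|G_\sigma(k)|\lesssim\theta_t(k)^2$. Lemma~\ref{lem:factor} with $\xi=0$ and $B=1$, together with~\eqref{eq:floor}, yields $|P_\sigma(m)|\lesssim\theta(m)$. The case $Q_\sigma(m)>0$ is the same.

\emph{B) Choosing a low point:} Let $m_0$ be an integer nearest to the center of $I$, let $\kappa=1/14$, and define on all integers
\[
 \Pi(k)=\e^{(k-m_0)/\rho}+\e^{-(k-m_0)/\rho},\qquad \Psi(k)=F(k)+\kappa\,\theta(k)+\Pi(k).
\]
Let $m$ minimize $\Psi$. Since $|F|\le n$ and $0\le\theta\le n$, the inequality $\Psi(m)\le\Psi(m_0)$ gives $\Pi(m)\le3n+2$. Hence $|m-m_0|\le\rho\lambda\le u/4$, and so $[m-\tau,m+\tau]\subseteq I$.

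For $10\tau\le\sigma\le\rho/2$ and a function $g$ on the integers, define the one-sided averages
\[
 A^\pm_\sigma g=\frac1\sigma\sum_{a\ge0}r^a\,g\bigl(m\pm(a+1)\bigr).
\]
Their weights sum to $1$, and summation by parts gives
\begin{equation}\label{eq:avg}
 -P_\sigma(m)=A^-_\sigma F-F(m),\qquad Q_\sigma(m)=A^+_\sigma F-F(m).
\end{equation}
For $\eta=\pm1/\rho$, we have
\begin{equation}\label{eq:exp}
 \frac1\sigma\sum_{a\ge0}r^a\e^{\eta(a+1)}=\frac1{1+\sigma(\e^{-\eta}-1)}\le\frac1{1-\sigma\eta}.
\end{equation}
In particular, $A^\pm_\sigma\Pi\le(1+2\sigma/\rho)\Pi(m)$.

\emph{C) The averages at the low point:} Let $A$ be either of $A^\pm_\sigma$, and put
\[
 g=F+\Pi-\Psi(m),\qquad \varepsilon=\frac\tau\sigma\,\theta(m)+\frac\tau\rho\,\Pi(m).
\]
By the choice of $m$, we have $g\ge-\kappa\theta$ everywhere and $g(m)=-\kappa\theta(m)$. Since $|\Pi(k+j)-\Pi(k)|\le2(\tau/\rho)\Pi(k)$ for $|j|\le\tau$,
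\[
 \theta(k)\le\frac1\tau\sum_{|j|\le\tau}|g(k+j)|+3|g(k)|+\frac{6\tau}\rho\,\Pi(k).
\]
Apply $A$ to this inequality, and consider the coefficient that the first term on the right gives to $|g(k')|$. If $k'$ is on the side of $m$ over which $A$ averages, the coefficient is at most $3r^{-\tau}\le4$ times the weight of $k'$ in $A$. Otherwise, it is at most $1/\sigma$, and it vanishes unless $|k'-m|\le\tau$. Furthermore,
\[
 \frac1\sigma\sum_{|j|\le\tau}|g(m+j)|\le\frac\tau\sigma\Bigl(\theta(m)+3\kappa\theta(m)+\frac{6\tau}\rho\Pi(m)\Bigr)\lesssim\varepsilon .
\]
Thus $A\theta\le7A|g|+O(\varepsilon)$. The bound $g\ge-\kappa\theta$ implies $g\ge|g|-2\kappa\theta$, so
\[
 Ag\ge A|g|-2\kappa A\theta\ge-O(\varepsilon).
\]
In terms of $F$, this says that
\begin{equation}\label{eq:margin}
 AF-F(m)\ge\kappa\,\theta(m)+\Pi(m)-A\Pi-O(\varepsilon).
\end{equation}

\emph{D) The contradiction:} We use~\eqref{eq:margin} at two scales. First take $\sigma=\rho/2$, with $A=A^-_\sigma$ if $m\ge m_0$ and $A=A^+_\sigma$ otherwise. By~\eqref{eq:exp}, averaging multiplies the larger exponential in $\Pi(m)$ by at most $2/3$. It multiplies the smaller one, which is at most $1$, by at most $2$. Hence $A\Pi\le\frac23\Pi(m)+2$. Combining \eqref{eq:claim2}, \eqref{eq:avg}, and~\eqref{eq:margin}, we get
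\[
 \tfrac13\Pi(m)-2\lesssim\theta(m)+\Pi(m)/K^2 .
\]
For large $K$, this and~\eqref{eq:floor} give $\Pi(m)\lesssim\theta(m)$.

Now take $\sigma=K\tau$. For both choices of $A$, the right side of~\eqref{eq:margin} is at least $(\kappa-O(1/K))\theta(m)$. For large $K$, \eqref{eq:avg} therefore gives
\[
 -P_\sigma(m)\ge\kappa\theta(m)/2,\qquad Q_\sigma(m)\ge\kappa\theta(m)/2 .
\]
Thus $-G_\sigma(m)\ge\kappa^2\theta(m)^2/4$. On the other hand, \eqref{eq:claim1} with $t=\tau$ gives $-G_\sigma(m)\lesssim\theta(m)^2/K$. Since $\theta(m)>0$, this is a contradiction when $K$ is large enough.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:repeat}}\label{app:repeat}
\begin{IEEEproof}
Suppose that $\bx$ is $L$-irreducible for $L=\lceil\delta n/\lambda^7\rceil$. Let $\tau=16\lceil\lambda\rceil L$, let $u$ be the least power of two with $u\ge c_*\lambda\tau$, and fix the scale $\sigma=\sigma_0$. For large $n$, we have $u\le\sigma/100$ and
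\begin{equation}\label{eq:many}
 \sigma/u\gtrsim\lambda^4/\delta .
\end{equation}
We will prove that $\sigma/u\lesssim\lambda^4$, with a constant independent of $\delta$. This is a contradiction when $\delta$ is small.

\emph{A) Good blocks:} For each integer $p$, let $J_p=[pu,(p+1)u]$ and $b_p=\osc_{J_p}F$. Call $J_p$ \emph{good} if $b_{p+i}\le2^{|i|}b_p$ for all integers $i$. If $J_{p_0}\subseteq[1,n]$, then any $p$ maximizing $2^{-|p-p_0|}b_p$ gives a good block. Moreover, $|p-p_0|\le\lambda$, because $b_{p_0}\ge1$ and $b_p\le n$. Consequently, the interval
\[
 W=[n/2-\sigma/4,\,n/2+\sigma/4]
\]
contains $\gtrsim\sigma/(\lambda u)$ good blocks.

In parts B)--D), we fix a good block $J=J_p\subseteq W$ and write $b=b_p\ge1$. The oscillation of $F$ on the set of points within $10u$ of $J$ is then $\lesssim b$.

\emph{B) A scale and a center for the block:} Let $S$ be the shift operator, $(Sg)(k)=g(k+1)$. For each power of two $h$, define
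\[
 M_h=\frac1h\sum_{i=0}^{h-1}S^i,\qquad X_h=(S^h-1)M_hF .
\]
From $M_{2h}=\frac12(1+S^h)M_h$ and $(S-1)M_u=(S^u-1)/u$, we obtain
\begin{equation}\label{eq:dyadic}
 (M_{2h}^2-M_h^2)F=\tfrac14(3+S^h)M_hX_h,\qquad (S-1)M_u^2F=X_u/u .
\end{equation}

Let $h_0$ be the largest power of two such that $|F(k+j)-F(k)|\le b/4$ for all $k\in J$ and $0\le j\le2h_0-2$. This condition holds for $1$ and fails for $u$, so $h_0\le u/2$. By maximality, there are $m\in J$ and $0<j_0<4h_0$ with
\begin{equation}\label{eq:jump}
 |F(m+j_0)-F(m)|>b/4 .
\end{equation}

The value $M_{h_0}^2F(k)$ is a weighted average of $F(k),\dots,F(k+2h_0-2)$. It is therefore within $b/4$ of $F(k)$ for $k\in J$, and $M_{h_0}^2F$ has oscillation at least $b/2$ on $J$. Write $M_{h_0}^2F$ as $M_u^2F$ minus a telescoping sum, and apply~\eqref{eq:dyadic}. This gives
\[
 \frac b2\le2\sum_{h}\ \max_{k\in[pu,(p+2)u]}\bigl(M_h|X_h|\bigr)(k),
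\]
where the sum is over the at most $\lambda$ powers of two in $[h_0,u]$. Fix such an $h$ for which the maximum is at least $b/(4\lambda)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:energy}
 E:=\sum_{|k-m|\le10u}X_h(k)^2\ge\frac{hb^2}{16\lambda^2}.
\end{equation}

\emph{C) A bound at every frequency:} Let $|\xi|\le\pi$, $|k-m|\le4u$, and $t\in\{2L,4u\}$. Then $\theta_t(k)\lesssim b$, and Theorem~\ref{thm:sign} with $I=[k,k+u]$ gives $|G_\sigma(k)|\lesssim b^2$. By~\eqref{eq:c},
\[
 |P^\xi_\sigma(k)Q^\xi_\sigma(k)|\lesssim\theta^\xi_t(k)^2+b^2 .
\]
So Lemma~\ref{lem:factor} applies with $8u$ in place of $\tau$ and with $B=b$.

Write $\varphi^\xi_j=F^\xi(m+j)-F^\xi(m)$, so that $\omega=\max_{|j|\le2u}|\varphi^\xi_j|$. Since $j_0<4h_0\le\min(4h,2u)$, summation by parts in~\eqref{eq:jump} gives
\[
 \frac b4<\Bigl|\sum_{j=1}^{j_0}\e^{-\im\xi(m+j)}\bigl(\varphi^\xi_j-\varphi^\xi_{j-1}\bigr)\Bigr|\le\omega\,(1+4|\xi|h).
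\]
The lemma therefore yields
\begin{equation}\label{eq:freq}
 |P^\xi_\sigma(m)|+|Q^\xi_\sigma(m)|\lesssim\theta^\xi_{8u}(m)+b\,(1+|\xi|h).
\end{equation}

\emph{D) Comparing energies:} Let
\[
 T(z)=\frac{(1+z+\dots+z^{h-1})^2}{h}=\sum_{d=0}^{2h-2}T_dz^d .
\]
The coefficients satisfy $T_d=T_{2h-2-d}$, and they increase to $1$ and then decrease. Also, $X_h(k)=\sum_dT_ds_{k+1+d}$. Put $\Omega(\xi)=|T(r\e^{\im\xi})|^2$. All integrals below are over $|\xi|\le\pi$.

Up to factors of modulus $1$, the sums $Q^\xi_\sigma(m)$ and $P^\xi_\sigma(m)$ are the polynomials $\sum_{a\ge0}s_{m+1+a}z^a$ and $\sum_{a\ge0}s_{m-a}z^a$ evaluated at $r\e^{\im\xi}$ and $r\e^{-\im\xi}$, respectively. Multiply each polynomial by $T(z)$. For $v\ge2h-2$, the coefficients of $z^v$ in the two products are $X_h(m+v-2h+2)$ and $X_h(m-v-1)$. Since $r^{2v}\gtrsim1$ for $v\le2\sigma$, Parseval's identity gives
\begin{equation}\label{eq:lower}
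 \sum_{|k-m|\le\sigma}X_h(k)^2\lesssim E+\int\Omega(\xi)\bigl(|P^\xi_\sigma(m)|^2+|Q^\xi_\sigma(m)|^2\bigr)\,d\xi ,
\end{equation}
where $E$ accounts for the indices $m-2h+1<k<m$.

We bound the integral using~\eqref{eq:freq}. Since $|1-r\e^{\im\xi}|\gtrsim|\xi|$, we have $\Omega(\xi)\lesssim\min(h^2,h^{-2}\xi^{-4})$, and hence
\begin{equation}\label{eq:kernel}
 \int\Omega(\xi)(1+|\xi|h)^2\,d\xi\lesssim h .
\end{equation}

Next, fix $|j|\le8u$. We have $\varphi^\xi_j=\pm\sum_{k\in I_j}s_k\e^{\im\xi k}$, where $I_j$ is a possibly empty interval contained in $[m-8u+1,m+8u]$. Up to sign, the $v$th Fourier coefficient of $T(r\e^{\im\xi})\varphi^\xi_j$ is
\[
 \sum_{d:\ v-d\in I_j}T_d\,r^d\,s_{v-d}.
\]
The sum of $s_k$ over any subinterval of $I_j$ has modulus $\lesssim b$. Using summation by parts, we distinguish two cases.
\begin{itemize}
\item If $[v-2h+2,v]\subseteq I_j$, the coefficient is $X_h(v-2h+1)+O(bh/\sigma)$, because the sequence $T_d(1-r^d)$ has maximum and total variation $\lesssim h/\sigma$. There are at most $8u$ such values of $v$.
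\item There are at most $4h$ other nonzero coefficients. Each has modulus $\lesssim b$, because the sequence $T_dr^d$ has bounded maximum and total variation.
\end{itemize}
By Parseval's identity and $uh\le\sigma^2$,
\[
 \int\Omega(\xi)|\varphi^\xi_j|^2\,d\xi\lesssim E+u\,(bh/\sigma)^2+hb^2\lesssim E+hb^2 .
\]
The Cauchy--Schwarz inequality gives $\theta^\xi_{8u}(m)^2\lesssim\frac1u\sum_{|j|\le8u}|\varphi^\xi_j|^2$, so the same bound holds for $\int\Omega(\xi)\,\theta^\xi_{8u}(m)^2\,d\xi$. Combining this with \eqref{eq:energy}--\eqref{eq:kernel}, we conclude that
\begin{equation}\label{eq:final}
 \sum_{|k-m|\le\sigma}X_h(k)^2\lesssim E+hb^2\lesssim\lambda^2E .
\end{equation}

\emph{E) Counting blocks:} Each good block in $W$ has now been assigned a scale $h$, a center $m$, and an energy $E>0$ satisfying~\eqref{eq:final}. There are at most $\lambda$ scales, so some family of $\gtrsim\sigma/(\lambda^2u)$ good blocks shares the same $h$. Choose the block in this family with the least energy $E$, and let $m$ be its center.

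For every center $m'$ in the family, the window $[m'-10u,m'+10u]$ lies in $[m-\sigma,m+\sigma]$, and the sum of $X_h^2$ over it is at least $E$. Each integer belongs to a bounded number of these windows. Hence~\eqref{eq:final} gives
\[
 \frac{\sigma}{\lambda^2u}\,E\lesssim\sum_{|k-m|\le\sigma}X_h(k)^2\lesssim\lambda^2E .
\]
Thus $\sigma/u\lesssim\lambda^4$, which contradicts~\eqref{eq:many} for sufficiently small $\delta$.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:dist}}\label{app:dist}
\begin{IEEEproof}
A root has length at most $3$, and a duplication at most doubles the length. This gives the lower bound.

For the upper bound, we undo duplications one at a time. The root of a binary sequence is determined by its first symbol, its last symbol, and whether both symbols occur~\cite{alon}. Mark the first and last positions of $\bx$. If some symbol differs from the first, also mark one occurrence of it. Deleting unmarked symbols then leaves the root unchanged.

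Suppose that the current sequence has length $N$, larger than a suitable absolute constant. It has an unmarked substring of length at least $(N-3)/2$. By Theorem~\ref{thm:repeat}, this substring contains a majority repeat of length $\gtrsim N/\lambda^7$. Delete the second block of the repeat, which undoes a duplication with fewer than half of the positions substituted.

Each step multiplies the length by at most $1-c/\lambda^7$, for an absolute constant $c>0$. After $O(\lambda^8)$ steps, the length is therefore bounded by a constant. Every binary sequence of length at least $4$ contains an exact repeat, so a bounded number of further exact steps reaches the root of $\bx$. Reversing all the steps gives the required duplications.
\end{IEEEproof}

\end{document}
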